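# Surface-Specific Second Harmonic Generation from Antiferromagnets beyond the Electric Dipole Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which elements of the surface second-harmonic tensor of an antiferromagnet can be measured when the bulk radiates as well. For a dispersive, absorbing crystal with arbitrary birefringence and an unknown bulk response of any multipole order, reflected amplitudes in two planes of incidence fix all twelve elements with a tangential output index. The only ambiguity is a gradient term. It removes 1, 2, 3, 4 or 6 combinations of the other six elements, according to the bulk symmetry. Generically, the twelve elements distinguish any two domains that are not related by a translation along the surface, and all such domains appear in one image. We count them on every crystallographic surface of fcc antiferromagnets of types I–III. NiO has 15 if all Miller indices are odd, and 12 otherwise.

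## I. Introduction

Optical second harmonic generation (SHG) is one of the few methods that can picture antiferromagnetic (AF) domains [1]. In a centrosymmetric crystal its electric dipole part comes from the surface alone, which makes it a natural probe of AF surfaces. Following Ref. [2], Trzeciecki, Dähn and Hübner [3] listed the allowed tensor elements for collinear spin configurations on the (001), (110) and (111) faces of fcc crystals. Bilayers were completed in Ref. [4]. They concluded that domains can be imaged despite magnetic unit-cell doubling, though not all at once. Their analysis uses the electric dipole approximation, in which the bulk does not radiate.

Later experiments showed that this approximation is not enough. NiO has a strong bulk magnetic dipole signal that couples to the AF order [5], and its twin and spin domains have been mapped with bulk magneto-optics [6]. Nonlocal contributions were calculated by Lefkidis and Hübner [7]. Nývlt *et al.* [8] distinguished surface and bulk signals of NiO(001) by their symmetry and spectra. In a parent cuprate, a surface model and a bulk model fit the magnetic signal comparably well [9]. A list of allowed surface elements therefore does not tell us what can be learned about the surface.

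This separation problem is an old one. Sipe, Mizrahi and Stegeman [10] found that in an isotropic medium a bulk polarization proportional to $\nabla(\mathbf E\cdot\mathbf E)$ is indistinguishable from a surface term. Sipe, Moss and van Driel [11] concluded for cubic crystals that a full separation needs additional information. Guyot-Sionnest and Shen [12] and Held *et al.* [13] analyzed the separable and inseparable parts of the bulk response, the former being recognizable by their dependence on the phase mismatch. Steps [14], two-beam geometries [15] and angle scans of films [16] have been used in practice. To our knowledge, the complete set of ambiguities has not been determined for a birefringent crystal of low symmetry, which is what an AF domain is.

The magnetic symmetry of surfaces of general orientation has meanwhile been classified in work on surface magnetization [17] and surface altermagnetism [18–20]. There, and earlier in Ref. [21], the key question is whether a spin-reversing translation lies in the surface. We borrow this idea for counting domains.

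Here we solve the separation problem exactly, and then carry out the classification of Ref. [3] with the bulk signal included, for all surface orientations and spin directions. Section II sets up the model. Section III finds the measurable elements for an arbitrary bulk (III.A) and for a bulk of known symmetry (III.B), and then treats fcc surfaces (III.C) and domain imaging (III.D). Section IV gives an explicit measurement scheme, and Sec. V concludes. Two proofs are in the Appendix.

## II. Theory

Four points fix the scope of the analysis.

(i) A domain is a homogeneous half-space $z>0$ with a flat surface, illuminated from vacuum.

(ii) The dielectric tensors $\epsilon_1=\epsilon(\omega)$ and $\epsilon_2=\epsilon(2\omega)$ are known. They may be anisotropic and gyrotropic. The crystal absorbs, however weakly: $(\epsilon_\nu-\epsilon_\nu^\dagger)/2i$ is positive definite.

(iii) The data are complex reflected amplitudes, as measured against an external reference. The result on single images needs only intensities.

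(iv) The surface tensor $\chi$ is the effective tensor of macroscopic theory. It includes all sources localized at the surface, among them those that arise from cutting off the bulk multipole densities [12,13]. As in Ref. [3], only spatial operations are used to constrain it.

We set $\epsilon_0=\mu_0=c=\omega=1$. The sources at $2\omega$ are a polarization sheet $\mathbf p$, placed on the vacuum side of the surface, and a bulk polarization $\mathbf P$:

$$p_i=\chi_{ijk}E_jE_k\big|_{z=0^+},\qquad P_i=\Gamma_{ijkl}E_j\partial_kE_l+\dots\tag{1}$$

Here $\mathbf E$ is the fundamental field and $\chi_{ijk}=\chi_{ikj}$. The tensor $\Gamma$ contains the electric quadrupole and magnetic dipole terms. The dots stand for any finite sum of further terms that are quadratic in $\mathbf E$ and its derivatives, with constant coefficients.

Take $xz$ as the plane of incidence and put $q=\sin\vartheta$. For fields proportional to $e^{i\nu(qx-t)}$, with $\nu=1,2$, Maxwell's equations read

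$$\begin{aligned}\partial_zE_x&=i\nu(H_y+qE_z), & \partial_zE_y&=-i\nu H_x, & H_z&=qE_y,\\ \partial_zH_x&=i\nu(q^2E_y-D_y), & \partial_zH_y&=i\nu D_x, & D_z&=-qH_y.\end{aligned}\tag{2}$$

Here $\mathbf D=\epsilon_\nu\mathbf E+\mathbf P$, with $\mathbf P=0$ for $\nu=1$. We write $\psi$ for the vector $(E_x,E_y,H_x,H_y)$ at $\omega$, and $\Psi$ for the same vector at $2\omega$. Integrating Eq. (2) across the sheet gives

$$\Psi(0^+)-\Psi(0^-)=2i\,(-qp_z,\;0,\;-p_y,\;p_x).\tag{3}$$

Without sources, eliminating $E_z$ and $H_z$ turns Eq. (2) into a first-order system with matrix $i\nu M_\nu(q)$, whose entries are polynomials in $q$ [22]. The eigenvalues of $M_\nu$ are the roots $w$ of the quartic

$$\det\big(k^2\,\mathbb 1-\mathbf k\mathbf k^{T}-\epsilon_\nu\big)=0,\qquad \mathbf k=(q,0,w).\tag{4}$$

The part of this determinant of highest degree in $\mathbf k$ is $-k^2(\mathbf k\cdot\epsilon_\nu\mathbf k)$.

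For real $q$, absorption excludes real roots. By continuity from scalar $\epsilon_\nu$, there are two *upper* roots with $\mathrm{Im}\,w>0$ and two *lower* roots, counted with multiplicity. The upper roots define two-dimensional spaces of decaying solutions, $U(q)$ at $\omega$ and $V(q)$ at $2\omega$. Both depend analytically on real $q$.

A nonzero decaying solution carries a positive flux $\mathrm{Re}(E_xH_y^*-E_yH_x^*)$ into the crystal. Hence $E_x,E_y$ are coordinates on $U$, and the reflection problem has a unique solution. Every vector of $U$ is excited by some incident polarization.

The roots are algebraic functions of complex $q$. Let $\mathcal B_\nu$ be their finite set of branch points in $\mathbb C$. We call a plane of incidence **dispersive** if

$$\mathcal B_1\cap\mathcal B_2=\emptyset .\tag{5}$$

For scalar tensors $\mathcal B_\nu=\{\pm\sqrt{\epsilon_\nu}\}$, so Eq. (5) just says $\epsilon_1\ne\epsilon_2$. In general, replacing $\epsilon_2$ by $\lambda^2\epsilon_2$ with $\lambda>0$ multiplies $\mathcal B_2$ by $\lambda$. Thus Eq. (5) fails for at most finitely many $\lambda$, unless $q=0$ is a branch point at both frequencies.

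We regard all roots as analytic functions on a small real interval $I$ of measured values of $q$. Let $\mathbb F$ be the field of rational functions of $q$ and of the four roots at $\omega$.

**Lemma.** *Let $\sigma(q)$ be one upper root, the sum of both upper roots, or the corresponding quantity for the lower roots. Then $\sigma$ is not a rational function of $q$. If $\sigma$ belongs to the quartic at $2\omega$ and the plane is dispersive, then $\sigma\notin\mathbb F$.*

The proof is in the Appendix.

## III. Results

We call the twelve elements $\chi_{xjk},\chi_{yjk}$ *tangential*, and the six elements $\chi_{zjk}$ *normal*. Domains related by a lattice translation parallel to the surface form a *class*. Domains related by any lattice translation form an *orientation state*.

The group $\mathcal G_b$ consists of the point parts of the spatial operations that preserve a bulk domain. The group $\mathcal G_s\subset\mathcal G_b$ is defined in the same way for the terminated domain. The point group of the paramagnetic surface is $\mathcal G_0$.

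### A. Arbitrary bulk response

**Theorem 1.** *Let the reflected amplitudes be given, for all polarizations and an interval of angles, in each of two or more dispersive planes of incidence. Two responses $(\chi,\mathbf P)$ and $(\chi',\mathbf P')$ give the same data if and only if their tangential elements agree and, for the fundamental fields used,*

$$\mathbf P-\mathbf P'=\epsilon_2\nabla(\gamma_{jk}E_jE_k),\qquad \gamma_{jk}=\chi_{zjk}-\chi'_{zjk}.\tag{6}$$

*Proof.* The amplitudes are linear in the sources. We therefore take the difference, call it $(\chi,\mathbf P)$, and ask when it reflects nothing.

Suppose first that $\mathbf p=\phi\,\hat{\mathbf z}$ and $\mathbf P=\epsilon_2\nabla\phi$, with $\phi=\gamma_{jk}E_jE_k$. Take $\mathbf E^{(2\omega)}=-\nabla\phi$ and $\mathbf H^{(2\omega)}=0$ in the crystal, and no field outside. This solves Maxwell's equations and the jump conditions, so nothing is reflected. The argument holds for any illumination.

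The converse takes four steps. We shrink $I$ as needed to avoid $q=0$ and isolated zeros and poles.

*Step 1: the driven wave.* Let $w_1,w_2$ be the upper roots at $\omega$. The space $U$ is the kernel of $(M_1-w_1)(M_1-w_2)$, so it has a basis with entries in $\mathbb F$. Let $a_1(z),a_2(z)$ be the coordinates of $\psi(z)$ in this basis, and put $\eta=(a_1^2,a_1a_2,a_2^2)^T$. Then

$$\partial_z\eta=iT\eta,$$

where $T$ has entries in $\mathbb F$ and eigenvalues $2w_1$, $w_1+w_2$, $2w_2$.

The fundamental field and all its derivatives are linear in $a_1,a_2$, with coefficients in $\mathbb F$. So there are $4\times3$ matrices $C$ and $J$ over $\mathbb F$ such that

$$\partial_z\Psi=2iM_2\Psi+C\eta$$

and the jump (3) equals $J\eta(0)$.

By the Lemma, no eigenvalue of $2M_2$ coincides identically with an eigenvalue of $T$. The linear equation $iXT-2iM_2X=C$ therefore has a unique solution $X$, with entries in $\mathbb F$. The decaying solutions are

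$$\Psi(z)=X\eta(z)+e^{2iM_2z}v,\qquad v\in V.$$

*Step 2: the free wave vanishes.* No reflection means $\Psi(0^-)=0$, that is, $v=(J-X)\eta(0)$. The possible vectors $\eta(0)$ span $\mathbb C^3$. Hence every column of $J-X$ lies in $V(q)$ for $q\in I$.

Suppose a column $r$ is nonzero. The vectors $r,M_2r,M_2^2r,\dots$ span an $M_2$-invariant space that is defined over $\mathbb F$ and contained in $V$. The trace of $M_2$ on this space lies in $\mathbb F$. It is also an upper root at $2\omega$, or the sum of both. This contradicts the Lemma.

Thus $X=J$ and $v=0$. At every depth,

$$\Psi(z)=2i\,\big(-qp_z(z),\;0,\;-p_y(z),\;p_x(z)\big),\qquad p_i(z):=\chi_{ijk}E_j(z)E_k(z).\tag{7}$$

*Step 3: the tangential elements vanish.* In Eq. (7), $E_y^{(2\omega)}$ is zero for all $z$. Faraday's law $\partial_zE_y=-2iH_x$ then gives $p_y=0$. So the quadratic form $\chi_{yjk}E_jE_k$ vanishes on the plane $\Pi(q)\subset\mathbb C^3$ of transmitted electric fields, for every $q\in I$.

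On $U$ write $H_y=Y_1(q)E_x+Y_2(q)E_y$. By Eq. (2), the plane $\Pi(q)$ has the equation

$$(\epsilon_1\mathbf E)_z+q\,(Y_1E_x+Y_2E_y)=0.$$

Positivity of the flux gives $\mathrm{Re}\,Y_1>0$. The analytic function $qY_1(q)$ is therefore not constant, and infinitely many distinct planes $\Pi(q)$ occur. A nonzero quadratic form vanishes on at most two planes, so $\chi_{yjk}=0$.

A second plane of incidence gives the same conclusion for a second in-plane direction. All twelve tangential elements vanish.

*Step 4: the bulk source is a gradient.* Equations (7) and (2) now give $\mathbf H^{(2\omega)}=0$, $E_y^{(2\omega)}=0$ and $E_x^{(2\omega)}=-\partial_x\phi$, with $\phi=p_z(z)$. The first of Eqs. (2) gives $E_z^{(2\omega)}=-\partial_z\phi$. Since $\mathbf H^{(2\omega)}=0$ forces $\mathbf D=0$, we obtain $\mathbf P=\epsilon_2\nabla\phi$. By analyticity in $q$, this extends from $I$ to all angles. ∎

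Thus no bulk response of the form (1) can imitate a tangential element. If nothing is known about the bulk, every normal element can be imitated, and additional beams do not help.

### B. Bulk of known symmetry

Bulk symmetry restricts the ambiguity further. We assume here that $\epsilon_1$ is symmetric. By Onsager's relation, this holds whenever time reversal of the bulk domain is equivalent to a translation.

**Theorem 2.** *Let $\epsilon_1$ be symmetric, and let $\epsilon_1$, $\epsilon_2$ and the admissible bulk responses be invariant under $\mathcal G_b$. Let data be given in infinitely many dispersive planes. Then the undetermined changes of $\chi$ are exactly*

$$\chi_{zjk}\to\chi_{zjk}+\gamma_{jk},\qquad \gamma\ \text{symmetric and invariant under }\mathcal G_b .$$

Every such change occurs, because the source (6) is then invariant under $\mathcal G_b$. The converse is proved in the Appendix.

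The number $d$ of lost combinations is the number of invariant symmetric tensors of rank two:

| Bulk domain | cubic | uniaxial | orthorhombic | monoclinic | triclinic |
|---|---|---|---|---|---|
| $d$ | 1 | 2 | 3 | 4 | 6 |

For cubic symmetry this shows that the term of Ref. [10] is the only obstruction. AF order can enlarge it. In NiO, where $\mathcal G_b=2/m$, $d$ rises from 1 to 4.

Of the $n$ independent elements allowed by $\mathcal G_s$, exactly $n-d$ combinations are measurable. Table I gives $n$ and the tangential elements, as obtained from Neumann's principle.

**Table I.** Allowed tangential elements, with $ijk$ standing for $\chi_{ijk}$, and the total number $n$ of independent elements. One mirror, if any, is $y\to-y$.

| $\mathcal G_s$ | Tangential elements | $n$ |
|---|---|---|
| 1 | all twelve | 18 |
| $m$ | $xxx,\ xyy,\ xzz,\ xxz,\ yyz,\ yxy$ | 10 |
| 2 | $xxz,\ yyz,\ xyz,\ yxz$ | 8 |
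| $mm2$ | $xxz,\ yyz$ | 5 |
| 3 | $xxz=yyz,\ xyz=-yxz,\ xxx=-xyy=-yxy,\ yyy=-yxx=-xxy$ | 6 |
| $3m$ | $xxz=yyz,\ xxx=-xyy=-yxy$ | 4 |
| 4, 6 | $xxz=yyz,\ xyz=-yxz$ | 4 |
| $4mm,\ 6mm$ | $xxz=yyz$ | 3 |

This affects the imaging example of Ref. [3]. That example uses the interference of $\chi_{zzz}$ and $\chi_{zxy}$ in configuration c), the (001) layer of a type II antiferromagnet with propagation vector $\mathbf Q\parallel[111]$. Both $\mathbb 1$ and $\mathbf Q\mathbf Q^T$ are invariant under $\mathcal G_b$, so neither element is determined by the data. A contrast from this pair may come entirely from the bulk. The elements $\chi_{xyz}$ and $\chi_{yxz}$, which are odd under the same mirror operations, are determined.

### C. Surfaces of fcc antiferromagnets

We now find the classes and their groups for arbitrary coprime Miller indices $\mathbf h=(h_1,h_2,h_3)$. The surface is unreconstructed. Its spins may relax or cant, provided that they keep the symmetry of the terminated bulk domain.

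Let $\Lambda$ be the fcc lattice with cubic constant 1, and measure wave vectors in units of $2\pi$. The reciprocal lattice $\Lambda^*$ consists of the integer vectors whose components all have the same parity. We write $\equiv$ for equality modulo $\Lambda^*$. The shortest vector of $\Lambda^*$ along the normal is $\mathbf b=\mathbf h$ if all $h_i$ are odd, and $\mathbf b=2\mathbf h$ otherwise.

The collinear structures are, for an arbitrary spin direction $\mathbf L$:

- Type I: $\mathbf S(\mathbf R)=\mathbf L\cos(2\pi\mathbf Q\cdot\mathbf R)$, with $\mathbf Q=(1,0,0)$.
- Type II: the same, with $\mathbf Q=(\tfrac12,\tfrac12,\tfrac12)$.
- Type III: $\mathbf S(\mathbf R)=\sqrt2\,\mathbf L\cos(2\pi\mathbf Q\cdot\mathbf R+\pi/4)$, with $\mathbf Q=(\tfrac12,1,0)$.

In each case spin reversal is equivalent to a translation. The group $\mathcal G_b$ consists of the cubic operations with $g\mathbf Q\equiv\pm\mathbf Q$ and $g\mathbf L=\pm\mathbf L$. There are $N_0=48/|\mathcal G_b|$ orientation states.

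**Theorem 3.** *For any commensurate order, collinear or not, an orientation state with magnetic lattice $\Lambda_m$ splits into*

$$\ell=\#\{s\in[0,1):\ s\mathbf b\in\Lambda_m^*\}\tag{8}$$

*classes. The total number $N=\sum\ell$ is given in Table II.*

**Table II.** Number $N$ of classes, in terms of the number $N_0$ of orientation states.

| Order | All indices odd, e.g. (111), (113) | Two even indices with sum $2\bmod4$, e.g. (012) | All others, e.g. (001), (110) |
|---|---|---|---|
| Type I | $N_0$ | $4N_0/3$ | $4N_0/3$ |
| Type II | $5N_0/4$ | $N_0$ | $N_0$ |
| Type III | $N_0$ | $2N_0$ | $4N_0/3$ |
| Type I, triple-$\mathbf Q$ | $N_0$ | $2N_0$ | $2N_0$ |

*Proof.* Let $\Lambda_\parallel$ be the group of translations parallel to the surface. The classes correspond to the elements of $\Lambda/(\Lambda_m+\Lambda_\parallel)$. Their number equals the number of characters of $\Lambda$ that are trivial on both sublattices.

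The map $\mathbf R\mapsto\mathbf b\cdot\mathbf R$ identifies $\Lambda/\Lambda_\parallel$ with $\mathbb Z$. The characters trivial on $\Lambda_\parallel$ are therefore $e^{2\pi is\,\mathbf b\cdot\mathbf R}$. This proves Eq. (8).

For a single $\mathbf Q$ we have $\Lambda_m^*=\Lambda^*+\mathbb Z\mathbf Q$. For types I and II, $\ell=2$ if $\mathbf Q\equiv\mathbf b/2$, and $\ell=1$ otherwise. If all indices are odd, $\mathbf b/2$ is congruent to exactly one of the four type II vectors. Otherwise it is congruent to exactly one of the three type I vectors. Symmetry-related vectors carry equal numbers of orientation states, which gives the first two rows.

For type III, $\ell\ge2$ requires $2\mathbf Q\equiv\mathbf b/2$. This never holds for all-odd indices. Otherwise it holds for exactly one of the three pairs $\pm\mathbf Q$. Further, $\ell=4$ requires $\mathbf h/2\equiv\pm\mathbf Q$. For $\mathbf Q=(\tfrac12,1,0)$ this says that $h_1$ is odd and that $(h_2,h_3)$ is $(2,0)$ or $(0,2)$ modulo 4. This gives the third row.

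In the last row $\Lambda_m^*=\mathbb Z^3$, so $\ell=1$ for all-odd indices and $\ell=2$ otherwise. ∎

For the collinear types, reversing all spins changes the class exactly when no translation in $\Lambda_\parallel$ reverses them. This means that the atomic planes parallel to the surface are ferromagnetic, a situation left out in Ref. [3]. For type II it occurs on *every* all-odd surface, in exactly one of the four twins.

The surface group also follows. Put the origin on a magnetic atom of the top layer. Then $\mathcal G_s$ consists of those $g\in\mathcal G_b\cap\mathcal G_0$ for which

(a) $g\mathbf Q\equiv\mathbf Q$, if $\ell>1$; and

(b) $(\det g)\,g\mathbf L=\mathbf L$, if the planes are ferromagnetic.

For types I and II, condition (a) is automatic and condition (b) restates the previous paragraph. For type III, label the domains by their phase $\pi/4+j\pi/2$, so that the class is $j\bmod\ell$. The change $\mathbf Q\to-\mathbf Q$ sends $j$ to $-j-1$, and spin reversal sends $j$ to $j+2$. The first always changes the parity of $j$. The second matters only for $\ell=4$. This gives (a) and (b).

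For NiO, $\mathbf L\parallel[11\bar2]$ and $N_0=12$. Hence $N=15$ on all-odd surfaces and $N=12$ on all others.

### D. Domain imaging

Domains of one class have identical responses. We show that this is the only restriction. The statement applies to any crystal with finitely many classes, including the distorted and two-species surfaces of Ref. [3].

The group $\mathcal G_0$ permutes the classes, and the stabilizer of a class $D$ is its group $\mathcal G_s$. Symmetry requires $\chi_{gD}=g\chi_D$. An *allowed family* is thus a choice of one $\mathcal G_s$-invariant tensor for each orbit of classes. "Almost every" below means outside a set of measure zero.

**Theorem 4.**

*(a) For almost every allowed family, the tangential parts of the $N$ tensors $\chi_D$ are pairwise different. In particular, the stabilizer in $\mathcal G_0$ of each tangential part is exactly $\mathcal G_s$.*

*(b) For almost every symmetry-allowed choice of $\chi$, $\epsilon_1$, $\epsilon_2$ and $\Gamma$, almost every choice of angle, azimuth and linear input polarization gives $N$ different s-polarized SHG intensities.*

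*Proof.* (a) Equality of two tangential parts is a linear condition on the family. It suffices to violate it once for each pair of classes. For classes in different orbits this is immediate, since their tensors are independent. For $D$ and $gD$ with $g\notin\mathcal G_s$, we need a $\mathcal G_s$-invariant tangential tensor that $g$ changes.

Put $E_\pm=E_x\pm iE_y$ and $p_+=p_x+ip_y$. For complex $c$, define real tangential tensors $\xi_m(c)$ by their action on real fields:

$$\xi_0:\ p_+=cE_zE_+,\qquad \xi_1:\ p_+=cE_z^2,\qquad \xi_2:\ p_+=cE_zE_-,\qquad \xi_3:\ p_+=cE_-^2 .$$

A rotation by $\varphi$ multiplies $c$ by $e^{im\varphi}$. The mirror $y\to-y$ conjugates $c$.

Let $\mathcal G_s$ contain $m$ rotations. There are three cases.

- If $m\le3$ and $\mathcal G_s$ contains a mirror, take it to be $y\to-y$. The stabilizer of $\xi_m(1)$ in $O(2)$ is then exactly $\mathcal G_s$.
- If $m\le3$ and there is no mirror, the common stabilizer of $\xi_m(1)$ and $\xi_m(i)$ is exactly $\mathcal G_s$.
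- If $m=4$ or $6$, the crystallographic group $\mathcal G_0$ has no further rotations. So $g$ is a mirror and $\mathcal G_s$ contains none. The tensor $\xi_0(i)$ is invariant under $\mathcal G_s$ and is reversed by $g$.

(b) The intensity difference between two classes is a real analytic function on the connected set of material and geometric parameters. We need only one point where it is nonzero.

Choose scalar $\epsilon_\nu$, the same for all domains, and no bulk source. The s amplitude is then a common factor times $p_y$; see Eq. (9) below. By (a) there is an allowed family $\zeta$ whose tangential parts differ for the two classes $D,D'$. Set $\chi_D=\xi_0(1)+\lambda\zeta_D$, which is also allowed.

For a transmitted field $\mathbf e$, the two intensities differ at first order in $\lambda$ by a positive multiple of

$$\mathrm{Re}\big[\lambda\,(e_ye_z)^*\,(\zeta_D-\zeta_{D'})_{yjk}\,e_je_k\big].$$

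Choose the azimuth so that the last quadratic form is nonzero. Its product with $e_ye_z$ cannot vanish on all the planes $\Pi(q)$. On a plane where it does not vanish identically, it is nonzero for some linear input polarization. A suitable small $\lambda$ then gives a nonzero difference. ∎

A single image thus shows all $N$ classes. By part (a) and Theorem 1, the classes can also be identified from surface elements alone, whatever the bulk contributes.

The splitting of an orientation state into $\ell$ classes requires resolved terraces. If all terrace heights contribute equally within the spot, the $\ell$ tensors are averaged and $N$ drops to $N_0$. This agrees with the roughness analyses of Refs. [17,18,20].

## IV. Possible experimental setups

At a fixed multipole order there are finitely many unknowns, and the data depend on them linearly. Finitely many settings therefore carry all the information in Theorem 1. When birefringence is negligible, the scheme can be made explicit.

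Let $\epsilon_1\ne\epsilon_2$ be scalars, and keep only $\Gamma$ in Eq. (1), with no symmetry imposed on it. Put $w=\sqrt{\epsilon_1-q^2}$ and $W=\sqrt{\epsilon_2-q^2}$. Equation (2) gives

$$(\partial_z^2+4W^2)E_y^{(2\omega)}=-4P_y .$$

Together with Eq. (3), this yields the reflected s amplitude $2iA/(\cos\vartheta+W)$, where

$$A=p_y+\int_0^\infty P_y\,e^{2iWz}\,dz=\chi_{yjk}e_je_k-\frac{\Gamma_{yjkl}\,e_jk_ke_l}{2(w+W)} .\tag{9}$$

Here $\mathbf e$ is the transmitted amplitude and $\mathbf k=(q,0,w)$. Define

$$\tau=q/w,\qquad \mu=\epsilon_2/\epsilon_1,\qquad \rho=W/w,$$

so that $\rho^2=\mu+(\mu-1)\tau^2$. Write $\mathbf e=\alpha(0,1,0)+\beta(1,0,-\tau)$. Three input polarizations then give the coefficients in

$$(1+\rho)A=\alpha^2f_0+\alpha\beta f_1+\beta^2f_2 .$$

By Eq. (9) these have the form

$$f_m=\rho\,u_m(\tau)+v_m(\tau),\tag{10}$$

with

$$u_0=\chi_{yyy},\qquad u_1=2(\chi_{yxy}-\tau\chi_{yyz}),\qquad u_2=\chi_{yxx}-2\tau\chi_{yxz}+\tau^2\chi_{yzz}.$$

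The bulk enters only through $v_m$, an arbitrary polynomial of degree at most $m+1$.

*Any seven distinct angles of incidence determine the six elements $\chi_{yjk}$. Six angles in that plane never do.*

To prove this, suppose $f_m$ vanishes at $2m+3$ angles, which give distinct values of $\tau$. The polynomial $v_m^2-\rho^2u_m^2$ has degree at most $2m+2$, so it vanishes identically. But $\rho^2$ has two simple zeros and is not a square. Hence $u_m=v_m=0$. Thus 3, 5 and 7 angles suffice for $m=0,1,2$.

With six angles, the seven coefficients in $f_2$ admit a nonzero solution of the homogeneous equations. That solution has $u_2\ne0$, because a nonzero cubic cannot have six zeros. The p-polarized output does not involve $\chi_{yjk}$ or $\Gamma_{yjkl}$, so it cannot help.

Repeating the measurement in a second plane gives all twelve tangential elements from s-polarized SHG alone. The simplest inversion uses the angles $0$ and $\pm\vartheta$:

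$$\chi_{yyy}=\frac{f_0(\tau)+f_0(-\tau)-2f_0(0)}{2\,[\rho(\tau)-\rho(0)]}.\tag{11}$$

Dispersion is essential. Accompany any tangential sheet $\mathbf p$ by the bulk source $\mathbf P=2\partial_z\mathbf p(z)$, with $\mathbf p(z)$ as in Eq. (7). A tangential source at depth $z$ radiates back with the factor $e^{2iWz}$. The reflected amplitude is therefore multiplied by

$$\frac{W-w}{W+w}=\frac{\epsilon_2-\epsilon_1}{(W+w)^2}.$$

For $\epsilon_1=\epsilon_2$ it vanishes, so Theorem 1 is false without a condition such as Eq. (5). For weak dispersion, any single-beam reflection method that assumes nothing about the bulk needs correspondingly high precision. Large angles, and a second harmonic near an absorption edge, are favorable.

## V. Conclusions

Within the macroscopic sheet model, the separation of surface and bulk SHG has an exact answer. In a dispersive, absorbing crystal all twelve tangential surface elements are determined by reflection data, for any birefringence and any multipole order of the bulk source. The remaining ambiguity is a gradient term, whose dimension $d$ is fixed by the bulk point group.

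This ambiguity includes the pair of elements used for imaging in Ref. [3], but it costs no domain information. Generically, the tangential elements reveal the surface point group and distinguish all domains that are not related by a translation along the surface. All these domains appear in one image. Tables I and II and the rule for $\mathcal G_s$ extend the classification to every surface and spin direction of the fcc antiferromagnets of types I–III.

These are statements about uniqueness and symmetry. The size of a contrast in a given material, and the precision needed to detect it, require a microscopic calculation or an experiment.

## Appendix: On the continuation in the angle of incidence

**Proof of the Lemma.** We treat upper roots; lower roots are handled in the same way.

The quartic (4) has a constant leading coefficient in $w$ and total degree four. Its roots are therefore $O(1+|q|)$ throughout $\mathbb C$. If $\sigma$ were rational, it would be a polynomial of degree at most one.

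The monic quadratic whose zeros are the two upper roots has coefficients analytic on the whole real axis. By the identity theorem, $\sigma$ would be an upper root, or the sum of both, for every real $q$.

As $q\to\pm\infty$, the ratios $s=w/q$ tend to the zeros of $(1+s^2)(\boldsymbol\kappa\cdot\epsilon_\nu\boldsymbol\kappa)$, with $\boldsymbol\kappa=(1,0,s)$. None of these zeros is real, because $\mathrm{Im}(\boldsymbol\kappa\cdot\epsilon_\nu\boldsymbol\kappa)>0$ for real $s$. Hence $\mathrm{Im}\,\sigma\to+\infty$ in both directions. This is impossible for a polynomial of degree at most one.

Now let $\sigma$ belong to the quartic at $2\omega$, so that its continuation can branch only over $\mathcal B_2$. If also $\sigma\in\mathbb F$, it can branch only over $\mathcal B_1$. By Eq. (5) it then has no finite branch point. By the monodromy theorem, an algebraic function without finite branch points is rational. This has just been excluded. ∎

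**Proof of Theorem 2.** Let two admissible responses give the same data. By Theorem 1 they differ as in Eq. (6). We must show that $\gamma$ is invariant under $\mathcal G_b$. Write $\gamma(\mathbf e)=\gamma_{jk}e_je_k$.

For a plane wave $\mathbf e\,e^{i\mathbf k\cdot\mathbf r}$, let $\mathbf P(\mathbf k,\mathbf e)$ be the amplitude of the difference of the bulk sources. It is a polynomial in $\mathbf k$ and $\mathbf e$. For every transmitted plane wave in the measured planes, Eq. (6) states

$$\mathbf P(\mathbf k,\mathbf e)=2i\,\epsilon_2\mathbf k\;\gamma(\mathbf e).\tag{A1}$$

We first extend this identity to a set of waves that is invariant under $\mathcal G_b$.

Let $S\subset\mathbb C^3$ be the Fresnel surface, defined by the determinant in Eq. (4) for $\nu=1$ and general $\mathbf k$. Let $S^\circ$ be the set of its smooth points at which the space of polarizations $\mathbf e$ has the least dimension occurring on that component. The set $S^\circ$ is dense in $S$ and invariant under $\mathcal G_b$.

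Each irreducible factor of the determinant can be taken monic in $k_z$. In a plane of incidence, the sum of its roots is then a polynomial in $q$. By the Lemma these roots cannot all be lower roots. So each component of $S$ contains an arc of transmitted waves from every measured plane.

Infinitely many planes give infinitely many distinct curves, whose union is Zariski dense in the component. The polarizations form an algebraic vector bundle over each component of $S^\circ$. Hence Eq. (A1) holds for all $\mathbf k\in S^\circ$ and all their polarizations.

Now fix $g\in\mathcal G_b$ and compare Eq. (A1) at $(\mathbf k,\mathbf e)$ and at $(g\mathbf k,g\mathbf e)$. Both $\mathbf P$ and $\epsilon_2$ are covariant, and $\epsilon_2\mathbf k\ne0$. It follows that the quadratic form

$$\delta(\mathbf e)=\gamma(g\mathbf e)-\gamma(\mathbf e)$$

vanishes on all these polarizations.

If $\epsilon_1$ is scalar, every $\mathbf e$ with $\mathbf e\cdot\mathbf e\neq0$ is such a polarization, and $\delta=0$.

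Otherwise the conic $\boldsymbol\kappa\cdot\epsilon_1\boldsymbol\kappa=0$ is irreducible, because $\epsilon_1$ is symmetric and invertible, and it differs from the conic $\boldsymbol\kappa\cdot\boldsymbol\kappa=0$. Take $\boldsymbol\kappa$ on the first conic but not on the second.

The highest-degree part of the determinant vanishes at $\boldsymbol\kappa$. So some sequence in $S^\circ$ tends to infinity in the direction of $\boldsymbol\kappa$. Dividing the wave equation by $|\mathbf k|^2$ shows that any limit $\mathbf e$ of the normalized polarizations satisfies

$$(\boldsymbol\kappa\cdot\boldsymbol\kappa)\,\mathbf e=\boldsymbol\kappa\,(\boldsymbol\kappa\cdot\mathbf e).$$

Thus $\mathbf e\parallel\boldsymbol\kappa$ and $\delta(\boldsymbol\kappa)=0$. The form $\delta$ vanishes on a dense subset of the conic, so $\delta(\mathbf e)=c\,\mathbf e\cdot\epsilon_1\mathbf e$ for some constant $c$.

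Finally, sum $\delta(g^j\mathbf e)$ over one period of $g$. The sum telescopes to zero, while $\mathbf e\cdot\epsilon_1\mathbf e$ is invariant. Hence $c=0$, and $\gamma$ is invariant. ∎
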